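\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ImJ}{\operatorname{Im}J}
\numberwithin{equation}{section}

\begin{document}

\title{Short Proofs for the Inertia Groups and Smooth Structures of Quaternionic Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Basu and Kasilingam on quaternionic projective spaces: the concordance inertia group vanishes in dimension $20$, it is non-zero in infinitely many dimensions, and the concordance classes of smooth structures are determined up to dimension $20$. The low dimensional results follow from one non-zero obstruction and multiplication by the Hopf map $\eta$. The high dimensional examples come from the Adem relation $(\PP^1)^p=0$, and they begin with $\HP^9$.
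\end{abstract}

\maketitle

\section{Introduction}

Since Milnor's discovery of exotic $7$-spheres \cite{Mil56}, it has been a basic problem to count the smooth structures on a given topological manifold. For a sphere of dimension $m\geq 5$ they make up the finite abelian group $\Theta_m$ of Kervaire and Milnor \cite{KM63}.

Given a closed smooth $m$-manifold $M$, those $\Sigma\in\Theta_m$ for which $M\#\Sigma$ is diffeomorphic to $M$ form the inertia group $I(M)$. Requiring the diffeomorphism to be concordant to the canonical homeomorphism cuts out the concordance inertia group $I_c(M)\subset I(M)$. This subgroup is accessible to homotopy theory, as is the group $\CC(M)$ of concordance classes of smooth structures on $M$.

Aravinda and Farrell \cite{AF04} showed that $I_c(\HP^n)=0$ for $n\leq 4$, and Kramer and Stolz \cite{KS07} found that $I(\HP^2)=\Theta_8$. Basu and Kasilingam \cite{BK22} settled the case $n=5$, proved that $I_c(\HP^n)\neq 0$ for infinitely many $n$, and computed $\CC(\HP^n)$ for $3\leq n\leq 5$. More recently, chromatic methods have been used to detect infinite families of non-zero classes on complex and quaternionic projective spaces \cite{BB26,BQ26,HKX26}. Our aim is to give simpler proofs of the two main theorems of \cite{BK22}. The statements are theirs, except for the particular dimensions in Theorem A(b).

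\begin{thma}\leavevmode
\begin{itemize}
\item[(a)] $I_c(\HP^5)=0$.
\item[(b)] If $p$ is an odd prime and $n=p^2(p-1)/2$, then $I_c(\HP^n)$ contains an element of order $p$. In particular, $I(\HP^n)\neq 0$ for infinitely many $n$.
\end{itemize}
\end{thma}
(See Theorems \ref{low} and \ref{high}.)

\begin{thmb}\leavevmode
\begin{itemize}
\item[(a)] Restriction $\CC(\HP^3)\to\CC(\HP^2)$ is an isomorphism.
\item[(b)] Connected sum defines an isomorphism from $\Theta_{16}\cong\Z_2$ to $\CC(\HP^4)$.
\item[(c)] The sequence $0\to\Theta_{20}\to\CC(\HP^5)\to\CC(\HP^4)\to 0$, in which $\Theta_{20}\cong\Z_{24}$, is split exact.
\end{itemize}
\end{thmb}
(See Theorem \ref{main}.)

In low dimensions, the proofs in \cite{BK22} use Sullivan's splitting of $F/O$ at the primes $2$ and $3$ separately, the calculations of \cite{AF04}, and a fourfold Toda bracket. We replace these by one integral statement: every map $\Sigma\HP^3\to F/O$ is $\eta$ times a map which extends over $\HP^4$ (Proposition \ref{key}). It gives the cases $n=4$ and $n=5$ together. The only brackets needed are the threefold ones by which Toda defines his generators. As in \cite{AF04,BK22}, we discard multiples of $\nu$ using the attaching maps of adjacent cells.

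In high dimensions, \cite{BK22} rests on Lee's theorem \cite{Lee96} that certain products $\alpha_1\beta_1^r\gamma_t$ are non-zero. We show instead that $\beta_1$ vanishes on the top cell of $\HP^n$ whenever $p$ divides $n$ and $n$ is large enough. It is then enough to know that $\beta_1^{p-2}\beta_2\neq 0$, which is a count of degrees.

\subsection{Organisation}
Section \ref{inertia} collects the background and proves Theorem A. Theorem B is deduced in Section \ref{smooth}.

\subsection{Notation}
Manifolds are closed, connected and oriented, and homeomorphisms preserve orientation. We write $\Z_k$ for the cyclic group of order $k$, $\pi_k^s$ for the stable $k$-stem, and $\{K,S^0\}$ for stable homotopy classes of maps. The spaces $Top/O$, $F/O$ and $F/Top$ are the homotopy fibres of the natural maps between $BO$, $BTop$ and $BF$, and $SF$ is the monoid of stable degree one self-maps of spheres. The fibration $Top/O\to F/O\to F/Top$ is one of infinite loop spaces under Whitney sum \cite{BV73}, so a map into any of these spaces may be precomposed with a stable map. A map and its suspensions are denoted by the same letter.

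\section{The inertia groups of $\HP^n$}\label{inertia}

In this section we prove that $I_c(\HP^n)$ is zero for $n=4,5$ and non-zero for infinitely many $n$. We first recall the translation into homotopy theory.

\begin{definition}
Two smooth structures on $M^m$ are concordant if they are the ends of a smooth structure on $M\times[0,1]$. The set of concordance classes is $\CC(M)$, and $I_c(M)$ consists of the $\Sigma\in\Theta_m$ for which $M\#\Sigma$ and $M$ have the same class.
\end{definition}

For $m\geq 5$ one has $\CC(M)\cong[M,Top/O]$ and $\Theta_m\cong\pi_m(Top/O)$, and connected sum corresponds to composition with the degree one map $M\to S^m$ \cite{KS77}. For $M=\HP^n$ this is the map $f_n$ in the cofibre sequence
$$S^{4n-1}\xrightarrow{\varphi_n}\HP^{n-1}\xrightarrow{i}\HP^n\xrightarrow{f_n}S^{4n}.$$
Each of our infinite loop spaces $Y$ gives an exact sequence
\begin{equation}\label{les}
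[\Sigma\HP^{n-1},Y]\xrightarrow{\varphi_n^*}\pi_{4n}(Y)\xrightarrow{f_n^*}[\HP^n,Y]\xrightarrow{i^*}[\HP^{n-1},Y]\xrightarrow{\varphi_n^*}\pi_{4n-1}(Y).
\end{equation}
Let $\nu$ be the Hopf map generating $\pi_3^s\cong\Z_{24}$. The quotient $\HP^n/\HP^{n-2}$ is the Thom space of $n-1$ copies of the Hopf bundle over $S^4$ (cf.\ \cite{Jam76}). Since $\varphi_nf_n$ is null, we obtain the stable relations
\begin{equation}\label{james}
f_{n-1}\varphi_n=\pm(n-1)\nu,\qquad (n-1)\nu\circ f_n=0.
\end{equation}

The following comparison is standard; see \cite{Bru71} for the complex case.

\begin{lemma}\label{torsion}
For $K=\HP^n$ or $S^{4n}$, the group $[K,Top/O]$ maps isomorphically onto the torsion subgroup of $[K,F/O]$.
\end{lemma}

\begin{proof}
The group $\pi_k(F/Top)$ is $0$ for odd $k$ and $\Z$ for $k=4,8,\dots$ \cite{KS77,MM79}. By induction over the cells, $[\Sigma K,F/Top]=0$ and $[K,F/Top]$ is torsion-free. Thus $0\to[K,Top/O]\to[K,F/O]\to[K,F/Top]$ is exact, and its first group is finite because the homotopy groups of $Top/O$ are finite.
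\end{proof}

From now on we regard $\CC(\HP^n)$ and $\Theta_{4n}$, for $n\geq 2$, as these torsion subgroups. Then $I_c(\HP^n)=\Theta_{4n}\cap\Ker f_n^*$.

The map of spaces $Q_0S^0\simeq SF\to F/O$ induces a natural map $j:\{K,S^0\}\to[K,F/O]$ for connected finite complexes $K$. It is additive when $K$ is a sphere, and its values are torsion because $[K,SF]$ is a finite group. By the homotopy sequence of $SO\to SF\to F/O$, and the injectivity of $J$ on the finite groups $\pi_k(SO)$ \cite{Ada66}, it identifies $\pi_k^s/\ImJ$ with $\Theta_k$ for $k=4n\geq 8$, and with $\pi_k(F/O)$ for odd $k$. We keep Toda's names for the images of his generators under $j$. The tables of \cite[Chapter XIV]{Tod62} then read as follows.
$$
\begin{array}{c|ccccccc}
k&5&9&11&13&15&17&19\\ \hline
\pi_k(F/O)&0&\Z_2^2&0&\Z_3&\Z_2&\Z_2^3&\Z_2\\
\text{generators}&&\epsilon\eta=\nu^3,\ \mu&&\beta_1\nu&\bar\epsilon&&\bar\sigma
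\end{array}
$$
We also have $\pi_4^s=\pi_{12}^s=0$ and $\epsilon\sigma=0$, and $\Theta_8\cong\Z_2$ is generated by $\epsilon$. Further, $\Theta_{12}=0$, $\Theta_{16}\cong\Z_2$ and $\Theta_{20}\cong\Z_{24}$ \cite{KM63,Rav04}. Finally, the $2$-primary generators satisfy \cite[Chapters X, XII, XIV]{Tod62}
\begin{equation}\label{brackets}
\mu\in\langle 8\sigma,2,\eta\rangle,\qquad
\bar\epsilon\in\langle\epsilon,2,\nu^2\rangle,\qquad
\bar\sigma\in\langle\nu,\eta\sigma,\sigma\rangle .
\end{equation}
As $8\sigma\in\ImJ$, naturality of brackets gives $j(\mu)\in\langle 0,2,\eta\rangle=\pi_8(F/O)\eta$. At the prime $2$ we have $\eta\bar\sigma\in\langle\eta,\nu,\eta\sigma\rangle\sigma\subset\pi_{13}^s\,\sigma=0$. Therefore
\begin{equation}\label{eta}
\pi_9(F/O)=\pi_8(F/O)\,\eta,\qquad \pi_{19}(F/O)\,\eta=0 .
\end{equation}

The next lemma is the obstruction found in \cite{BK22}. The inclusion of brackets which shortens its proof also appears in \cite{OO21}.

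\begin{lemma}\label{obstruction}
The class $\epsilon f_2\in\CC(\HP^2)$ extends to a class $e\in\CC(\HP^3)$ with $e\varphi_4=\bar\epsilon\neq 0$ in $\pi_{15}(F/O)$.
\end{lemma}

\begin{proof}
Since $2\epsilon=0$, the stable map $\epsilon:S^8\to S^0$ extends over $\HP^3/\HP^1\simeq S^8\cup_{2\nu}e^{12}$. By \eqref{james}, the composite of this extension with the attaching map of the $16$-cell lies, up to sign, in
$$\langle\epsilon,2\nu,3\nu\rangle\supset\langle\epsilon,2,3\nu^2\rangle=\langle\epsilon,2,\nu^2\rangle\ni\bar\epsilon .$$
The first bracket has indeterminacy $\epsilon\,\pi_7^s+\pi_{12}^s\,3\nu=0$, so the composite is $\bar\epsilon$. Pull the extension back to $\HP^3$ and apply $j$ to obtain $e$.
\end{proof}

For $y\in[K,F/O]$, let $\eta y\in[\Sigma K,F/O]$ be its composite with the stable map $\eta\wedge 1:\Sigma K\to K$.

\begin{proposition}\label{key}
Every class in $[\Sigma\HP^3,F/O]$ is the restriction of $\eta y$ for some $y\in[\HP^4,F/O]$.
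\end{proposition}

\begin{proof}
The group $\pi_{13}(F/O)$ is generated by $\beta_1\circ 2\nu$, and $2\nu\circ f_3=0$ by \eqref{james}. Hence a class on $\Sigma\HP^3$ is determined by its restriction $x$ to $\Sigma\HP^2$, and it suffices to find $y$ such that $\eta y$ restricts to $x$.

As $\pi_5(F/O)=0$, the class $x$ comes from $\pi_9(F/O)$. By \eqref{eta}, $x=\eta y_2$ for some $y_2\in[\HP^2,F/O]$. As $\pi_{11}(F/O)=0$, the class $y_2$ extends to a class $y_3$ on $\HP^3$. The obstruction to extending further lies in $\pi_{15}(F/O)=\{0,\bar\epsilon\}$, so by Lemma \ref{obstruction} one of $y_3$ and $y_3+e$ extends over $\HP^4$. Either will do, because the restriction of $\eta e$ to $\Sigma\HP^2$ is $\epsilon\eta\circ f_2=\nu^2\circ\nu\circ f_2$, which is zero by \eqref{james}.
\end{proof}

\begin{theorem}\label{low}
$I_c(\HP^4)=0$ and $I_c(\HP^5)=0$.
\end{theorem}

\begin{proof}
By \eqref{les}, it suffices to show that $\varphi_n^*$ vanishes on $[\Sigma\HP^{n-1},F/O]$. For $n=4$ this holds because every class extends over $\Sigma\HP^4$, by Proposition \ref{key}. The same proposition shows that any $x\in[\Sigma\HP^4,F/O]$ has the form $\eta y+zf_4$, with $y\in[\HP^4,F/O]$ and $z\in\pi_{17}(F/O)$. Then
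$$x\varphi_5=(y\varphi_5)\,\eta\pm z\circ 4\nu .$$
The first term is zero by \eqref{eta}, and the second is zero because $2z=0$.
\end{proof}

We turn to high dimensions. Let $p$ be an odd prime and $q=2p-2$. In the next two lemmas we work stably and localize at $p$. The first non-zero positive stem is $\pi^s_{q-1}\cong\Z_p$, whose generator $\alpha_1$ is detected by $\PP^1$. The first non-zero positive even stem is $\pi^s_{pq-2}\cong\Z_p$, generated by $\beta_1$ \cite{Tod59}.

The argument below is the classical one which exhibits $\beta_1$ as the $p$-fold bracket $\langle\alpha_1,\dots,\alpha_1\rangle$, carried out inside $\HP^n$. The same chains of cells are central to the $EO$-theory computations of \cite{BB26}.

\begin{lemma}\label{beta}
If $p\mid n$ and $n>(p-1)^2/2$, then $\beta_1\circ f_n=0$.
\end{lemma}

\begin{proof}
Put $m=n-(p-1)^2/2$ and $Q_k=\HP^k/\HP^{m-1}$. We try to extend $\alpha_1:Q_m=S^{4m}\to S^{4m-q+1}$ over $Q_n$. The obstruction on the $4k$-cell lies in the even stem $4(k-m)+q-2$, which equals $pq-2$ when $k=n$. So there is an extension $g$ over $Q_{n-1}$, and the last obstruction $g\varphi_n$ is a multiple of $\beta_1$.

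Suppose that $g$ extends over $Q_n$. Let $u\in H^4(\HP^n;\Z_p)$ be the standard generator, so that $\PP^1u^k=2k\,u^{k+(p-1)/2}$. In the cofibre of the extension, $\PP^1$ takes the bottom class to a non-zero multiple of $\Sigma u^m$. Since $2m\equiv -1\pmod p$,
$$(\PP^1)^{p-1}u^m=(-1)(-2)\cdots(-(p-1))\,u^n\neq 0 .$$
This contradicts the Adem relation $(\PP^1)^p=0$. Hence $g\varphi_n$ is a unit multiple of $\beta_1$, and the lemma follows from $\varphi_nf_n=0$.
\end{proof}

It remains to find a non-zero multiple of $\beta_1$ in a stem divisible by $4p$. Let $\beta_2\in\pi^s_{(2p+1)q-2}$ be the second element of Toda's $\beta$-family \cite{Tod59}. The following fact is part of the classical tables (cf.\ \cite[\S 4.4]{Rav04}), but it is quick to check.

\begin{lemma}\label{product}
The product $\beta_1^{p-2}\beta_2\in\pi^s_{p^2q}$ is non-zero.
\end{lemma}

\begin{proof}
For $p=3$ it generates $\pi_{36}^s$ \cite[Table A3.4]{Rav04}. Let $p\geq 5$. May's spectral sequence \cite[Theorem 3.2.5]{Rav04} converges to the Adams $E_2$-term. It starts from the algebra generated by polynomial classes $a_{k-1}$, $b_{k,l}$ and exterior classes $h_{k,l}$, for $k\geq 1$ and $l\geq 0$, with Adams bidegrees $(s,t)$
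$$|a_{k-1}|=(1,2p^{k-1}-1),\qquad |h_{k,l}|=(1,2p^l(p^k-1)),\qquad |b_{k,l}|=(2,2p^{l+1}(p^k-1)).$$
The elements $\beta_1$ and $\beta_2$ are detected, up to units, by $b=b_{1,0}$ and $h_{2,0}h_{1,1}$ (see \cite[Theorem 9.4]{MRW77}). So $h_{2,0}h_{1,1}b^{p-2}$, which has $s=q$, is a permanent cycle in both spectral sequences. It cannot be hit in either unless some monomial has $t-s=p^2q+1$ and $s<q$.

Modulo $q$, the three kinds of generators have $t-s\equiv 0,-1,-2$ respectively. Such a monomial would therefore contain no $a_k$ and have $s=q-1$, $t=(p^2+1)q$. But the monomials without $a_k$ having this value of $t$ are
$$h_{1,0}h_{1,2},\quad h_{1,0}b_{1,1},\quad h_{2,0}h_{1,1}b^{p-2},\quad h_{2,0}b^{p-1},\quad h_{1,0}h_{1,1}b^{p-1},\quad h_{1,0}b^p,$$
with $s=2,\,3,\,q,\,q+1,\,q+2,\,q+3$. None of these values is $q-1$.
\end{proof}

\begin{theorem}\label{high}
For $p$ an odd prime and $n=p^2(p-1)/2$, the group $I_c(\HP^n)$ contains an element of order $p$.
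\end{theorem}

\begin{proof}
The class $x=\beta_1^{p-2}\beta_2\in\pi^s_{4n}$ has order $p$ by Lemma \ref{product}. So does $j(x)\in\Theta_{4n}$, since $\pi_{4n}(SO)$ has order at most $2$. By Lemma \ref{beta}, $xf_n$ vanishes at $p$, and hence integrally. Thus $j(x)f_n=j(xf_n)=0$.
\end{proof}

\begin{remark}
The first three values of $n$ are $9$, $50$ and $147$. The examples of \cite{BK22} come from a single step of the same obstruction argument. Suppose that $p\nmid 2n+1$ and $m=n-(p-1)/2>0$, and try to extend the identity of $S^{4m}$ over $Q_n$. Only the last obstruction can be non-zero, and it is a unit multiple of $\alpha_1$ because $\PP^1u^m\neq 0$. Hence $\alpha_1f_n=0$. This applies to Lee's classes $\alpha_1\beta_1^r\gamma_t$ with $r$ even and $p\nmid t+r$, for which $2n+1\equiv-(t+r)\pmod p$.
\end{remark}

\section{Concordance Classes of Smooth Structures on $\HP^n$}\label{smooth}

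We now apply \eqref{les} with $Y=Top/O$. By Lemma \ref{torsion}, $[\HP^1,Top/O]=0$, as $\pi_4^s=0$ makes $\pi_4(F/O)$ torsion-free. Also $I_c(\HP^2)=0$, as $\pi_5(F/O)=0$. This recovers the known fact that $\CC(\HP^2)\cong\Z_2$, generated by $\epsilon f_2$.

\begin{theorem}\label{main}\leavevmode
\begin{itemize}
\item[(i)] $i^*:\CC(\HP^3)\to\CC(\HP^2)$ is an isomorphism.
\item[(ii)] $f_4^*:\Theta_{16}\to\CC(\HP^4)$ is an isomorphism.
\item[(iii)] $0\to\Theta_{20}\xrightarrow{f_5^*}\CC(\HP^5)\xrightarrow{i^*}\CC(\HP^4)\to 0$ is split exact. Thus $\CC(\HP^5)\cong\Z_{24}\oplus\Z_2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The map is injective because $\Theta_{12}=0$, and surjective by Lemma \ref{obstruction}. Hence $\CC(\HP^3)=\{0,e\}$.

(ii) By Lemma \ref{obstruction}, $e$ does not extend over $\HP^4$. So $i^*$ is zero on $\CC(\HP^4)$, and $f_4^*$ is surjective. It is injective by Theorem \ref{low}.

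(iii) The map $f_5^*$ is injective by Theorem \ref{low}. Let $x$ generate $\Theta_{16}$. By (ii), it remains to extend $xf_4$ to a class of order $2$ in $[\HP^5,F/O]$; such a class lies in $\CC(\HP^5)$ by Lemma \ref{torsion}.

Let $L=S^{16}\cup_2e^{17}$, with collapse map $c:L\to S^{17}$. Since $2x=0$, the class $x$ extends to $\bar x:L\to F/O$, and $2\bar x=zc$ for some $z\in\pi_{17}(F/O)$. The top cell of $\HP^5/\HP^3$ is attached by $\pm4\nu=2\circ(\pm 2\nu)$. Passing to mapping cones gives a map $g:\HP^5\to L$ which extends $f_4$ and satisfies $cg=\pm2\nu\circ f_5$. Then $\bar xg$ extends $xf_4$, and
$$2\bar xg=\pm z\circ 2\nu\circ f_5=0,$$
because $2z=0$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{BK22}, the splitting in (iii) is derived from the assertion that the attaching map of $\HP^5/\HP^3$ is null at the prime $2$. By \eqref{james} that map is $\pm4\nu$, which is non-zero at $2$. The proof above needs only that it is divisible by $4$.
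\end{remark}

\end{document}
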